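\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{situation}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
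\newcommand{\dd}{\mathrm{d}}

\title[GKZ functions and Hilbert's thirteenth problem]
{GKZ hypergeometric functions, periods, and Hilbert's thirteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every holonomic function, we determine the least \(q\) such that it can be
built from analytic functions of \(q\) variables by algebraic operations,
composition, quadratures and implicit functions. For periods, the answer is the
largest rank of a simple factor of the period map. For an indecomposable GKZ
\(A\)-hypergeometric system with a general parameter, it is the corank of \(A\).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gel'fand, Kapranov, and Zelevinskii \cite{GKZ89} attached a holonomic
\(\mathscr{D}\)-module \(\mathcal{M}_{A,\beta}\) on \(\C^{m}\) to a matrix
\(A\in\mathrm{Mat}_{d\times m}(\Z)\) and a vector \(\beta\in\C^{d}\).
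For non-resonant \(\beta\) its solutions are Euler integrals \cite{GKZ90}.
Lee and Zhang \cite{LZ} obtained a description by relative twisted homology for
the fractional parameters that come from cyclic covers of toric varieties.
Their motivation was the singular Calabi--Yau varieties of Hosono, Lian, Takagi,
and Yau \cite{HLTY}, whose mirror maps are found by inverting ratios of such
integrals.

We ask on how many variables these functions really depend.
By the Euler equations, a solution is a monomial times a function of \(m-d\)
monomials. Classical reduction formulas sometimes do better, and one could hope
to do better still by using transcendental substitutions, nested to any depth.
This is Hilbert's thirteenth problem in the analytic category, posed for
hypergeometric functions. In this paper we solve it for all holonomic functions,
with algebraic functions regarded as known. We begin with the case in which the
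answer is easiest to state.

For \(q\ge1\), let \(\cS_{q}\) be the smallest class of holomorphic germs which
contains the polynomials and \emph{all} holomorphic germs in \(q\) variables, and
which is closed under composition, implicit functions, differentiation, and
integration of closed \(1\)-forms. For a function \(\varphi\), let
\(\nu(\varphi)\) be the least \(q\) such that some germ of \(\varphi\) lies in
\(\cS_{q}\).

Assume that \(m>d\), and that the columns of \(A\) are distinct, generate
\(\Z^{d}\), and lie in an affine hyperplane missing the origin. Call \(A\)
\emph{indecomposable} if its columns cannot be divided into two non-empty sets
whose ranks add up to \(d\).

\begin{theorema}
\label{thm:gkz}
Let \(A\) be indecomposable. There is a proper Zariski closed subset
\(Z\subset(\C^{\ast})^{d}\) such that, whenever
\(\exp(2\pi\sqrt{-1}\beta)\notin Z\), every non-zero solution \(\varphi\) of
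\(\mathcal{M}_{A,\beta}\) satisfies
\[
\nu(\varphi)=m-d.
\]
\end{theorema}

Rational parameters are allowed, so the theorem applies to periods of cyclic
covers. Our main result (cf.~Theorem~\ref{thm:main}) needs no genericity and no
regularity. It says that the only way to lower the number of variables in a
holonomic function is the evident one: pass to the simple factors of the
differential Galois group, and make an \emph{algebraic} change of variables in each
factor. For periods this gives a formula in terms of the period map
(Theorem~\ref{thm:periods}). For instance, the periods of Calabi--Yau double
covers of \(\mathbb{P}^{n}\) branched along \(2n+2\) hyperplanes require functions
of exactly \(n^{2}\) variables, and so does their mirror map.

Let us recall what was known. For continuous functions there is no obstruction,
by Kolmogorov and Arnold; see the survey \cite{Vit}. In the analytic category,
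Hilbert's counting argument shows that superpositions satisfy algebraic
differential equations, and Ostrowski \cite{Ost} gave an explicit function that
satisfies none. This method says nothing about holonomic functions.
Beloshapka \cite{Bel} introduced the analytic complexity of functions of two
variables, Sadykov \cite{Sad} studied it for hypergeometric functions, and
Stepanova \cite{Ste} found differentially algebraic functions of infinite
complexity. The analogous invariant of algebraic functions is the resolvent
degree, for which the difficulty is to control accessory irrationalities
\cite{FW,FKW}. Theorem~\ref{thm:main} shows that accessory functions are of no use
against a \emph{connected} simple Galois group. It gives no information on finite
Galois groups, and in particular none on Hilbert's equation of degree seven.

The proof uses derivations of a large differential field which obey the chain
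rule for a given analytic function. This device goes back to Ax \cite{Ax} and
Wilkie \cite{Wil}, and connection forms are used in a related way in
\cite{BCFN}. The point of Section~\ref{sec:reductions} is that the chain rule for
a function of \(q\) variables holds on an \emph{ideal} of derivations, and that
this ideal maps onto every simple factor that needs more than \(q\) variables.
Commutators of such ideals then take care of any finite formula. This is in the
spirit of the Galois groupoid of Malgrange, as used by Casale \cite{Cas}, but we
do not need that theory. In Section~\ref{sec:semiclassical} we compute the Galois
group of a generic GKZ system from its limit for large \(\beta\).
In Section~\ref{sec:proof-gkz} we reach special parameters by a Hodge-theoretic
rigidity argument, of the kind used by Landesman and Litt \cite{LL}.

\section{Superpositions and holonomic systems}

This section sets up the notation and states the main theorem.

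\begin{situation}
\label{sit:class}
\textbf{The classes \(\cS_{q}\).}
We consider holomorphic germs at all points of all spaces \(\C^{k}\). The class
\(\cS_{q}\) is the smallest one with the following properties.
\begin{enumerate}
\item It contains all polynomials, and all germs at points of \(\C^{q}\).
\item It is closed under composition and under partial derivatives.
\item If \(g(z,h(z))=0\), where \(g=(g_{1},\ldots,g_{l})\) has components in
\(\cS_{q}\) and \(\partial g/\partial h\) is invertible, then the components of
\(h=(h_{1},\ldots,h_{l})\) lie in \(\cS_{q}\).
\item If all first partial derivatives of \(g\) lie in \(\cS_{q}\), so does \(g\).
\end{enumerate}
In particular, \(\cS_{q}\) is closed under inversion of maps, and it contains
every algebraic function, in any number of variables, at a general point.
By induction, if a germ lies in \(\cS_{q}\), so do the germs of a representative
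at all nearby points. We may therefore always work at a general point.
\end{situation}

\begin{situation}
\label{sit:pv}
\textbf{Picard--Vessiot fields.}
Fix an integrable system of linear differential equations of finite rank over
\(\C(x)=\C(x_{1},\ldots,x_{n})\). We refer to \cite{Kol} for its Galois theory.
\begin{enumerate}
\item Let \(E\) be the field generated over \(\C(x)\) by the entries of a
fundamental matrix on a small ball.
\item Let \(G\) be the differential Galois group. Its Lie algebra \(\fg\) consists
of the derivations of \(E\) over \(\C(x)\) that commute with all
\(\partial_{i}=\partial/\partial x_{i}\).
\item Let \(\fs\) be a simple quotient of \(\fg\), with adjoint group \(S\).
The homomorphism \(G^{\circ}\to S\) defines an \(S\)-torsor with a flat
connection over a finite extension of \(\C(x)\). After a further finite extension
\(\C(X)\), the torsor is trivial. We obtain an equation
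\begin{equation}
\label{eq:factor}
\dd Y=Y\omega,\qquad \omega\in\fs\otimes\Omega^{1}(X),
\end{equation}
with Galois group \(S\), for a function \(Y\) with values in \(S\).
\item Let \(e(\fs)\) be the least integer \(e\) such that locally
\begin{equation}
\label{eq:reduction}
Y=\Psi(u_{1},\ldots,u_{e})\cdot h,
\end{equation}
where the \(u_{i}\) are \emph{algebraic} functions of \(x\), \(h\) is an
\emph{algebraic} function with values in \(S\), and \(\Psi\) is holomorphic.
This does not depend on the choices in (3).
\end{enumerate}
\end{situation}

\begin{situation}
Let \(\fg_{q}\) be the smallest ideal of \(\fg\) that maps onto every simple
quotient \(\fs\) with \(e(\fs)>q\). It exists, because the commutator of two such
ideals is again such an ideal. For the same reason
\([\fg_{q},\fg_{q}]=\fg_{q}\).
\end{situation}

Our main result is the following.

\begin{theorem}
\label{thm:main}
In Situation~\ref{sit:pv}, for \(\varphi\in E\) and \(q\ge1\), we have
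\[
\nu(\varphi)\le q\quad\Longleftrightarrow\quad\fg_{q}\,\varphi=0.
\]
In particular, if \(\varphi\) is any holonomic function and \(\fg\) belongs to
the system of all linear equations satisfied by \(\varphi\), then
\begin{equation}
\label{eq:formula}
\nu(\varphi)=\max\bigl(\{1\}\cup
\{e(\fs)\mid\fs\text{ a simple quotient of }\fg\}\bigr).
\end{equation}
\end{theorem}

For Picard--Fuchs systems the numbers \(e(\fs)\) are computed by Hodge theory.
Consider a polarized variation of \(\Z\)-Hodge structure on a smooth variety,
with algebraic local coordinates \(x\). Its connection is regular, so \(G\) is the
Zariski closure of the monodromy group. Moreover \(\fg\) is semisimple and defined
over \(\Q\). On a finite cover, every \(\Q\)-simple ideal \(\mathfrak{h}\)
underlies a polarized variation of \(\Z\)-Hodge structure of weight zero
\cite{Sch,Del}. Let \(r(\mathfrak{h})\) be the generic rank of its period map.

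\begin{theorem}
\label{thm:periods}
We have \(e(\fs)=r(\mathfrak{h})\) for every simple factor \(\fs\) of
\(\mathfrak{h}\otimes\C\). Consequently, for a transcendental element
\(\varphi\) of the field of periods \(E\),
\[
\nu(\varphi)=\max\{r(\mathfrak{h})\mid\mathfrak{h}\,\varphi\ne0\}.
\]
\end{theorem}

Here are three examples.

\begin{instance}
Appell's \(F_{4}\) comes from an indecomposable matrix with \(m-d=2\). So
\(\nu(F_{4})=2\) for general parameters. On the other hand, Bailey's formula
\[
F_{4}\bigl(a,b;c,c';x(1-y),y(1-x)\bigr)
={}_{2}F_{1}(a,b;c;x)\,{}_{2}F_{1}(a,b;c';y)
\]
holds for \(c+c'=a+b+1\), and there \(\nu=1\). Thus the set \(Z\) in
Theorem~\ref{thm:gkz} is needed, and the simple factors in
\eqref{eq:formula} have to be treated separately.
\end{instance}

\begin{instance}
Consider the double covers of \(\mathbb{P}^{n}\) branched along \(2n+2\)
hyperplanes in general position, \(n\ge2\). They have \(n^{2}\) moduli, the period
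map is an immersion, and \(\fg\) is the full orthogonal or symplectic Lie algebra
of a space of dimension \(\binom{2n}{n}\) \cite{MSY,SXZ}. Hence every
transcendental function of the moduli that lies in the field of periods has
\(\nu=n^{2}\).

Suppose that \(n^{2}\) ratios of periods form local coordinates. Then the
components of the inverse map cannot all lie in \(\cS_{n^{2}-1}\), since this
class is closed under inversion. For \(n=2\), the mirror map of the K3 surfaces
of \cite{HLTY} cannot be built from functions of three variables.
\end{instance}

\begin{instance}
The same reasoning gives \(\nu=101\) for the periods of quintic threefolds, and
\(\nu=g(g+1)/2\) for the periods of principally polarized abelian varieties of
dimension \(g\). For a Hilbert modular variety of dimension \(n\) it gives
\(\nu=n\), although every simple factor of \(\fg\) is \(\mathfrak{sl}_{2}\).
\end{instance}

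\section{Generalities on differential fields and foliations}

Let \(\mathscr{O}\) be the ring of holomorphic germs at a general point of the
ball in Situation~\ref{sit:pv}. Embed its fraction field in a
\emph{differentially closed} field \((\cU,\partial_{1},\ldots,\partial_{n})\)
\cite{McG}. This means that a finite system of differential equations and
inequations over \(\cU\) has a solution in \(\cU\) as soon as it has one in a
differential field extension. We use the following notation.
\begin{itemize}
\item \(\cC\) is the field of constants of \(\cU\). It is algebraically closed.
\item \(\cH=\bigoplus_{i}\cU\partial_{i}\).
\item \(\cL\) is the \(\cC\)-Lie algebra of derivations of \(\cU\) over
\(\cC(x)\) that commute with all \(\partial_{i}\).
\item \(\cN\subset\Omega_{\cU/\cC}\) is the space of K\"ahler differentials that
vanish on \(\cH\).
\end{itemize}
The Lie derivatives \(L_{\partial_{i}}\) make \(\cN\) a module over the
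Noetherian ring \(\cU[\partial]\). It is spanned by the forms
\(\delta f=\dd f-\sum_{i}\partial_{i}(f)\,\dd x_{i}\), and
\(L_{\partial_{i}}\delta f=\delta\partial_{i}f\). Therefore
\begin{equation}
\label{eq:dual}
\cN\cong\Omega_{\cU/\cC(x)},\qquad
\cL=\operatorname{Hom}_{\cU[\partial]}(\cN,\cU).
\end{equation}

\begin{lemma}
\label{lem:injective}
The \(\cU[\partial]\)-module \(\cU\) is injective. For any module \(M\) and any
non-zero \(v\in M\), some homomorphism \(M\to\cU\) is non-zero on \(v\).
\end{lemma}
\begin{proof}
Let \(M'\subset M\) be finitely generated, let \(\lambda\colon M'\to\cU\) be a
homomorphism, and let \(v\in M\setminus M'\). The differential ring
\[
\operatorname{Sym}_{\cU}(M)/(w-\lambda(w)\mid w\in M')
\]
is a polynomial ring over \(\cU\). The tautological map from \(M\) to its
fraction field extends \(\lambda\) and is non-zero on \(v\). The existence of such
a map amounts to finitely many linear differential equations and one inequation.
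So there is one with values in \(\cU\). Baer's criterion now gives injectivity.
For the last claim, choose a homomorphism on \(\cU[\partial]v\) which is non-zero
on \(v\), and extend it.
\end{proof}

\begin{lemma}
\label{lem:onto}
Restriction to the compositum \(E\cC\) is a surjective homomorphism of Lie
algebras \(\cL\to\fg\otimes\cC\).
\end{lemma}
\begin{proof}
The extension \(E\cC/\cC(x)\) is Picard--Vessiot, with Lie algebra
\(\fg\otimes\cC\). An element of \(\cL\) sends solutions of the system to
solutions, so it preserves \(E\cC\). In characteristic zero the map
\(\cU\otimes\Omega_{E\cC/\cC(x)}\to\Omega_{\cU/\cC(x)}\) is injective. Hence
surjectivity follows from \eqref{eq:dual} and Lemma~\ref{lem:injective}.
\end{proof}

\begin{situation}
\label{sit:foliation}
\textbf{The foliation of a simple factor.}
Fix \(\fs\) as in Situation~\ref{sit:pv}, and put \(P=X\times S\). The graphs of
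the solutions of \eqref{eq:factor} are the leaves of a foliation on \(P\). It is
the kernel of the \(\fs\)-valued form
\[
\theta=\dd Y\cdot Y^{-1}-Y\omega Y^{-1},
\]
where \(Y\) now denotes the coordinate on \(S\).

Every algebraic foliation has an \emph{algebraic part} \cite[\S2]{LPT}. That is,
there is a dominant rational map \(\pi\colon P\dashrightarrow P_{0}\), whose
general fibres are irreducible and tangent to the foliation, and which contracts
the general member of every covering family of irreducible subvarieties tangent
to the foliation. These properties determine \(\pi\) birationally. By the
Lefschetz principle they persist over \(\cC\). Let \(a\) be the dimension of the
general fibre of \(\pi\).
\end{situation}

\begin{lemma}
\label{lem:algebraic-part}
We have \(e(\fs)=n-a\). Moreover, there is a dominant rational map
\(X\dashrightarrow B\), with irreducible general fibres of dimension \(a\), along
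which the solutions of \eqref{eq:factor} are algebraic.
\end{lemma}
\begin{proof}
Given \eqref{eq:reduction}, the sets
\(\{(x,gh(x))\mid u(x)=\text{const}\}\), for \(g\in S\), give a covering family of
algebraic subvarieties of leaves. Their dimension is at least \(n-e\). Hence
\(a\ge n-e(\fs)\).

Left translations by \(S\) preserve the foliation, so they permute the fibres of
\(\pi\). The tangent spaces of these fibres are therefore the horizontal lifts of
a distribution of rank \(a\) on \(X\). Its leaves are images of fibres of
\(\pi\). So they are algebraic, and they are the fibres of a map
\(X\dashrightarrow B\) with the stated property.

Take a general subvariety of \(P\) of dimension \(n-a\). The fibres of \(\pi\)
that meet it sweep out the graph of an algebraic function \(h\) on \(X\) with
values in \(S\). This function solves \eqref{eq:factor} along the fibres of
\(X\dashrightarrow B\). Thus \(Yh^{-1}\) is locally a function of \(n-a\)
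coordinates on \(B\), and \(e(\fs)\le n-a\).
\end{proof}

The group \(G\) permutes the simple quotients of \(\fg\), and it identifies their
foliations up to finite covers. So it preserves the numbers \(e(\fs)\), and
\(\fg_{q}\) is stable under \(G\). Being perfect, \(\fg_{q}\) is the Lie algebra
of a closed connected normal subgroup of \(G\).

\section{Reductions}
\label{sec:reductions}

In this section we reduce an arbitrary formula to the functions of \(q\)
variables that occur in it. Fix \(q\). Call an ideal of \(\cL\) \emph{large} if it
maps onto \(\fs\otimes\cC\) for every simple quotient \(\fs\) with \(e(\fs)>q\).
By Lemma~\ref{lem:onto}, \(\cL\) itself is large. Since \([\fs,\fs]=\fs\), the
commutator of two large ideals is large. Hence so is their intersection.

\begin{proposition}
\label{prop:key}
Let \(u_{1},\ldots,u_{q}\in\cU\) be arbitrary. Put
\[
\cF=\{D\in\cH\mid Du_{1}=\cdots=Du_{q}=0\},\qquad
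\cK=\{c\in\cU\mid\cF c=0\}.
\]
Let \(I_{u}\) be the set of those \(\xi\in\cL\) which agree on \(\cK\) with some
element of \(\cH\). Then \(I_{u}\) is a large ideal.
\end{proposition}
\begin{proof}
After discarding some of the \(u_{i}\), without changing \(\cF\), we may choose
\(D_{i}\in\cH\) with \(D_{i}u_{j}=\delta_{ij}\). Then
\(\cH=\cF\oplus\bigoplus_{i}\cU D_{i}\), and \(\dim\cF\ge n-q\).

\emph{Step 1: \(I_{u}\) is an ideal.}
For \(\xi\in\cL\) put \(\tilde{\xi}=\xi-\sum_{i}\xi(u_{i})D_{i}\). This derivation
kills the \(u_{i}\) and satisfies \([\tilde{\xi},\cH]\subset\cH\). Hence
\([\tilde{\xi},\cF]\subset\cF\), and \(\tilde{\xi}\) preserves \(\cK\). For
\(\xi,\eta\in\cL\), the difference between \([\tilde{\xi},\tilde{\eta}]\) and
\(\widetilde{[\xi,\eta]}\) lies in \(\cH\) and kills the \(u_{i}\). So it lies in
\(\cF\). Thus \(\xi\mapsto\tilde{\xi}|_{\cK}\) is a homomorphism of \(\cC\)-Lie
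algebras. Its kernel is \(I_{u}\).

\emph{Step 2: the annihilator of \(I_{u}\).}
Let \(\cN_{u}=\cN\cap\cU\,\dd\cK\). This space is spanned by the forms
\[
\alpha_{c}=\dd c-\sum_{i}D_{i}(c)\,\dd u_{i},\qquad c\in\cK.
\]
Since \([D_{i},\cF]\subset\cF\), we have \(D_{i}(c)\in\cK\). By Cartan's formula,
\(L_{\partial_{j}}\alpha_{c}\) is the contraction of
\(-\sum_{i}\dd D_{i}(c)\wedge\dd u_{i}\) with \(\partial_{j}\), so it lies in
\(\cU\,\dd\cK\). Hence \(\cN_{u}\) is a submodule of \(\cN\). As
\(\alpha_{c}(\xi)=\tilde{\xi}(c)\), we get
\[
I_{u}=\operatorname{Hom}_{\cU[\partial]}(\cN/\cN_{u},\cU).
\]
By Lemma~\ref{lem:injective}, an element of \(\cN\) that vanishes on \(I_{u}\)
belongs to \(\cN_{u}\).

\emph{Step 3: \(I_{u}\) is large.}
Suppose that \(I_{u}\) does not map onto \(\fs\otimes\cC\). By Step~1 and
Lemma~\ref{lem:onto}, its image is zero. We must prove that \(e(\fs)\le q\).

A solution \(Y\) of \eqref{eq:factor} defines an embedding
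\(\cC(P)\subset\cU\), because the Galois group is \(S\). Under this embedding,
\(\cH\) becomes the tangent space of the foliation. So the components of
\(\theta\) lie in \(\cN\). For \(\xi\in\cL\) we have
\(\theta(\xi)=\xi(Y)Y^{-1}\), and by assumption this is zero for
\(\xi\in I_{u}\). By Step~2 there are \(c_{1},\ldots,c_{l}\in\cK\) such that the
components of \(\theta\) lie in \(\sum_{j}\cU\,\dd c_{j}\).

Let \(W\) and \(W'\) be varieties over \(\cC\) with function fields
\(\cC(c_{1},\ldots,c_{l})\) and \(\cC(P)(c_{1},\ldots,c_{l})\). Then \(W'\)
dominates both \(P\) and \(W\). The map
\(\cU\otimes\Omega_{\cC(W')/\cC(W)}\to\Omega_{\cU/\cC(W)}\) is injective, so
\(\theta\) vanishes on the general fibres of \(W'\dashrightarrow W\). The images
in \(P\) of the components of these fibres form a covering family of subvarieties
tangent to the foliation. They are therefore contracted by \(\pi\). In other
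words, every element of \(\cC(P_{0})\) is algebraic over \(\cC(W)\).

Now \(\cF\) kills \(\cC(W)\), so it kills \(\cC(P_{0})\). Thus \(\cF\) is
contained in the kernel of \(\dd\pi\), and \(a\ge n-q\).
Lemma~\ref{lem:algebraic-part} gives \(e(\fs)\le q\).
\end{proof}

\begin{proposition}
\label{prop:chain}
Let \(g\in\cS_{q}\) be a germ at a point \(p\in\C^{k}\), and let
\(u\in\mathscr{O}^{k}\) have value \(p\) at the base point. There is a large ideal
\(I\) such that, for \(\xi\in I\), the chain rule
\begin{equation}
\label{eq:chain}
\xi\bigl(g(u)\bigr)=\sum_{i=1}^{k}\frac{\partial g}{\partial z_{i}}(u)\,\xi(u_{i})
\end{equation}
holds for \(g\) and for all its partial derivatives of all orders.
\end{proposition}
\begin{proof}
We show that the germs for which the assertion holds for every \(u\) satisfy the
four conditions of Situation~\ref{sit:class}.

(1) For a polynomial take \(I=\cL\). For a germ in \(q\) variables take
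\(I=I_{u}\). Indeed, elements of \(\cH\) obey the chain rule for every
holomorphic germ. In particular the \(u_{i}\), and the values at \(u\) of \(g\) and
its derivatives, lie in \(\cK\). On \(\cK\), each \(\xi\in I_{u}\) agrees with an
element of \(\cH\).

(2) The case of derivatives is clear. The derivatives of \(g\circ h\) are
polynomials in the derivatives of \(g\), evaluated at \(h\), and the derivatives of
the \(h_{j}\). So it suffices to intersect the ideals attached to \((g,h(u))\) and
to the pairs \((h_{j},u)\).

(3) Intersect the ideals attached to the \(g_{j}\) at \((u,h(u))\). Applying an
element \(\xi\) of the intersection to \(g(u,h(u))=0\) gives
\[
\frac{\partial g}{\partial z}\,\xi(u)+
\frac{\partial g}{\partial h}\,\xi\bigl(h(u)\bigr)=0.
\]
This is \eqref{eq:chain} for \(h\). The derivatives of \(h\) are polynomials in the
derivatives of \(g\) and in \(\det(\partial g/\partial h)^{-1}\), evaluated at
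\((z,h(z))\). So \eqref{eq:chain} holds for them as well.

(4) Write \(g_{i}\) and \(g_{ij}\) for the first and second derivatives of \(g\) at
\(u\). Let \(I\) be a large ideal that works for all first derivatives of \(g\).
For \(\xi\in I\) put
\[
c(\xi)=\xi\bigl(g(u)\bigr)-\sum_{i}g_{i}\,\xi(u_{i}).
\]
Since \(\xi\) commutes with \(\partial_{l}\), we have
\[
\partial_{l}c(\xi)=\sum_{i,j}g_{ij}
\bigl(\xi(u_{j})\,\partial_{l}u_{i}-\partial_{l}u_{j}\,\xi(u_{i})\bigr)=0.
\]
So \(c(\xi)\) lies in \(\cC\), and it is killed by \(\cL\). For
\(\xi,\eta\in I\) it follows that
\[
c([\xi,\eta])=\xi c(\eta)-\eta c(\xi)+\sum_{i,j}g_{ij}
\bigl(\xi(u_{j})\eta(u_{i})-\eta(u_{j})\xi(u_{i})\bigr)=0.
\]
Hence the large ideal \([I,I]\) works for \(g\).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:periods}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(\nu(\varphi)\le q\). Choose the base point so that the germ of
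\(\varphi\) lies in \(\cS_{q}\), and apply Proposition~\ref{prop:chain} with
\(g=\varphi\) and \(u=x\). Since \(\xi(x_{i})=0\), we obtain a large ideal that
kills \(\varphi\). Its image in \(\fg\otimes\cC\) is an ideal which maps onto every
\(\fs\otimes\cC\) with \(e(\fs)>q\). The smallest such ideal is stable under
\(\operatorname{Aut}(\cC/\C)\), so it equals \(\fg_{q}\otimes\cC\). Hence
\(\fg_{q}\varphi=0\).

Conversely, let \(E'\subset E\) be the subfield killed by \(\fg_{q}\). It is a
Picard--Vessiot field with Lie algebra \(\fg/\fg_{q}\), and every simple quotient
of this Lie algebra has \(e(\fs)\le q\). By \eqref{eq:reduction}, the entries of
the corresponding matrices \(Y\) lie in \(\cS_{q}\) at a general point. After we
adjoin them, the identity component of the Galois group of \(E'\) becomes
solvable. So the remaining elements of \(E'\) are obtained by algebraic
extensions, integrals of closed \(1\)-forms, and exponentials of such integrals
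\cite{Kol}. At a general point these operations preserve \(\cS_{q}\).

Finally, let \(\varphi\) be holonomic, and take the system of all its linear
equations. The solution space is spanned by the orbit \(G\varphi\). Since
\(\fg_{q}\) is stable under \(G\), it kills \(\varphi\) only if it is zero. This
gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Let \(H\) be the adjoint \(\Q\)-group of \(\mathfrak{h}\). After a finite cover,
the monodromy on \(\mathfrak{h}\) lies in \(H(\Q)\), and \(H(\Q)\to S\) is
injective. So for a smooth connected algebraic subvariety \(\Phi\) of the base,
the following are equivalent.
\begin{itemize}
\item The solutions of \eqref{eq:factor} are algebraic on \(\Phi\).
\item The monodromy of \(\mathfrak{h}\) on \(\Phi\) is finite.
\item The period map of \(\mathfrak{h}\) is constant on \(\Phi\).
\end{itemize}
The first equivalence follows from regularity. Finite monodromy forces a constant
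period map by the theorem of the fixed part \cite{Sch}. Conversely, if the period
map is constant, the monodromy preserves a lattice and the Hodge metric, so it is
finite.

Apply this to the fibres of \(X\dashrightarrow B\) in
Lemma~\ref{lem:algebraic-part}. We get \(a\le n-r(\mathfrak{h})\). The fibres of a
period map are algebraic \cite[Theorem~1.1]{BBT}. Their horizontal lifts are
therefore algebraic subvarieties of leaves which cover \(P\), and
\(a\ge n-r(\mathfrak{h})\). Hence \(e(\fs)=r(\mathfrak{h})\). Since \(\fg\) is
semisimple, \(\fg_{q}\) is the sum of the \(\mathfrak{h}\otimes\C\) with
\(r(\mathfrak{h})>q\). The last assertion now follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{A semiclassical computation on GKZ systems}
\label{sec:semiclassical}

\begin{situation}
\label{sit:gkz}
Let \(A\) be as in Theorem~\ref{thm:gkz}, with columns \(a_{1},\ldots,a_{m}\).
\begin{itemize}
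\item The torus \(T=(\C^{\ast})^{d}\) acts on \(\C^{m}\) by
\(x_{j}\mapsto x_{j}t^{a_{j}}\). Put \(y_{j}=x_{j}t^{a_{j}}\), and let
\(f_{1},\ldots,f_{d}\) be the components of the vector \(Ay\).
\item Let \(U\subset(\C^{\ast})^{m}\) be the complement of the principal
\(A\)-determinant. It is stable under \(T\).
\item Let \(R\) be the span of the monomials \(t^{\gamma}\), for the lattice
points \(\gamma\) in the cone generated by the \(a_{j}\). Grade it by
\(\deg t^{a_{j}}=1\).
\item Let \(N\) be the normalized volume of \(A\). Since \(m>d\), we have
\(N\ge2\).
\end{itemize}
The ring \(R\) is Cohen--Macaulay, and for \(x\in U\) it is free of rank \(N\) over
\(\C[f_{1},\ldots,f_{d}]\). For non-resonant \(\beta\), the restriction of
\(\mathcal{M}_{A,\beta}\) to \(U\) is the regular connection
\[
V=(\mathscr{O}_{U}\otimes R)\Big/\sum_{i=1}^{d}
(t_{i}\partial_{t_{i}}+f_{i}-\beta_{i})(\mathscr{O}_{U}\otimes R),
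\]
on which \(x_{j}\partial_{x_{j}}\) acts as \(x_{j}\partial_{x_{j}}+y_{j}\); see
\cite{Ado,SW}.

Write \(\beta=b/\hbar\), and rescale \(t^{\gamma}\) by \(\hbar^{-\deg\gamma}\). The
relations become \(\hbar t_{i}\partial_{t_{i}}+f_{i}-b_{i}\). Their terms of highest
degree are the regular sequence \(f_{i}\). So they define a locally free
\(\mathscr{O}_{U}[\hbar,b]\)-module \(\mathscr{V}\) of rank \(N\), which is stable
under \(\hbar\nabla\). Modulo \(\hbar\) we have
\begin{equation}
\label{eq:limit}
\mathscr{V}/\hbar\mathscr{V}=(\mathscr{O}_{U}[b]\otimes R)/(Ay-b),\qquad
\hbar\nabla\equiv\sum_{j=1}^{m}y_{j}\frac{\dd x_{j}}{x_{j}}.
\end{equation}
For any \(x\in U\) and general \(b\), the equation \(Ay=b\) has \(N\) distinct
solutions \(y^{(1)},\ldots,y^{(N)}\) in the orbit \(Tx\). We call the resulting
cover of the space of pairs \((x,b)\) the \emph{critical cover}.
\end{situation}

We need two lemmas on this cover.

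\begin{lemma}
\label{lem:transitive}
The Galois group of the critical cover is doubly transitive. At the generic
point, the differences \(y^{(i)}-y^{(j)}\) with \(i\ne j\) are pairwise distinct.
\end{lemma}
\begin{proof}
Write a pair of solutions as \((y,\tau y)\), with \(\tau\in T\). The fibre square
of the cover is then the product of \(T\) with
\[
\Sigma=\Bigl\{(y,\tau)\in(\C^{\ast})^{m}\times T\Bigm|
\sum_{j}(\tau^{a_{j}}-1)y_{j}a_{j}=0\Bigr\}.
\]
The components that dominate the base correspond to components of \(\Sigma\) of
dimension \(m\). Stratify \(\Sigma\) by the set
\(J=\{j\mid\tau^{a_{j}}\ne1\}\). The stratum of \(J\) has dimension at most
\[
(d-\operatorname{rk}A_{J^{c}})+(m-\operatorname{rk}A_{J}).
\]
As \(A\) is indecomposable, this is less than \(m\) unless \(J\) or \(J^{c}\) is
empty. The stratum with \(J\) empty is the diagonal. The stratum with \(J^{c}\)
empty is an open subset of a vector bundle over an open subset of \(T\), so it is
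irreducible. This proves double transitivity.

Choose a \(\Q\)-linear form with rational values which separates the
\(y^{(i)}\). The difference between the solution of largest value and the solution
of smallest value is shared by no other pair. By double transitivity, the same
holds for every pair.
\end{proof}

\begin{lemma}
\label{lem:ramified}
For general \(b\), the critical cover is ramified over \(U\).
\end{lemma}
\begin{proof}
The logarithmic Jacobian of \(t\mapsto Ay\) is
\[
\Delta(y)=\det\Bigl(\sum_{j}y_{j}a_{j}a_{j}^{\intercal}\Bigr)
=\sum_{|\sigma|=d}\det(A_{\sigma})^{2}\prod_{j\in\sigma}y_{j}.
\]
Every variable occurs in \(\Delta\), with degree one. A factorization would divide
the columns into two sets whose ranks add up to \(d\). So \(\Delta\) is
irreducible. It suffices to show that \(\{\Delta=0\}\) meets \(U\) and dominates
\(\C^{d}\) under \(A\).

Two bases that differ in one column have different column sums. Hence, for
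general \(x\), the Laurent polynomial
\(t\mapsto\Delta(x_{1}t^{a_{1}},\ldots,x_{m}t^{a_{m}})\) has at least two terms,
and it has a zero in \(T\). Thus \(\{\Delta=0\}\) meets \(U\).

If \(\{\Delta=0\}\) did not dominate \(\C^{d}\), then \(\Delta\) would be a
polynomial in \(Ay\). Choose a basis \(\sigma\) and a further column
\(a_{l}=\sum_{j\in\sigma}c_{j}a_{j}\). Differentiate \(\log\Delta\) along the
corresponding vector of \(\ker A\), at a general point supported on \(\sigma\). We
would get
\[
\sum_{j\in\sigma}\frac{c_{j}-c_{j}^{2}}{y_{j}}=0.
\]
So every \(c_{j}\) would be \(0\) or \(1\). But \(\sum_{j}c_{j}=1\), and then
\(a_{l}\) would be a repeated column.
\end{proof}

\begin{proposition}
\label{prop:generic}
Let \(k\subset\C\) be a countable algebraically closed field. Assume that the
coordinates of \(\beta\) are algebraically independent over \(k\).
\begin{enumerate}
\item Let \(\Phi\subset U\) be a smooth irreducible subvariety defined over \(k\).
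If the projective monodromy of \(V\) on \(\Phi\) is finite, then \(\Phi\) lies in
an orbit of \(T\).
\item The differential Galois group of \(V\) contains \(\mathrm{SL}_{N}\).
\end{enumerate}
\end{proposition}
\begin{proof}
Put \(\hbar=1/\beta_{1}\) and \(b=\hbar\beta\). Then \(k(\beta)=k(b)(\hbar)\), and
we use the \(\hbar\)-adic valuation.

(1) Let \(D\) be a derivation of \(k(\Phi)\) over \(k\), and put
\(w_{j}=D(x_{j})/x_{j}\). By regularity, \(\operatorname{End}V\) is trivial on a
finite \'etale cover \(\Phi'\) of \(\Phi\), which is defined over \(k\). So it has
a horizontal basis over \(k(\beta)(\Phi')\). It follows that the operators
\(\nabla_{D}^{l}\) on \(\operatorname{End}V\) are \(\hbar\)-adically bounded,
uniformly in \(l\). Hence \(\hbar\nabla_{D}\) is nilpotent on
\(\operatorname{End}\mathscr{V}\) modulo \(\hbar\). By \eqref{eq:limit}, the number
\(\sum_{j}w_{j}y^{(i)}_{j}\) does not depend on \(i\).

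By homogeneity, \(\sum_{j}w_{j}y_{j}\) is then constant on all general fibres of
the finite map \((f_{1},\ldots,f_{d})\). So it equals \(1/N\) times its trace. The
trace is a polynomial in the \(f_{i}\), homogeneous of degree one. The monomials
\(t^{a_{j}}\) are linearly independent, so \(w\) lies in the row space of \(A\).
This says that \(D\) is tangent to the orbits of \(T\).

(2) The Lie algebra of the Galois group corresponds to a subconnection
\(\mathscr{G}\subset\operatorname{End}V\). Being canonical, it is stable under
\(\operatorname{Aut}(\C/k(\beta))\), and hence defined over \(k(\beta)\).

Let \(\kappa=k(x,b)\) and \(\kappa_{1}=\kappa(y^{(1)})\), and let \(\kappa'\) be the
Galois closure of \(\kappa_{1}\). The leading term in \eqref{eq:limit} has distinct
eigenvalues. By the formal splitting lemma \cite{Was}, there is a unique
decomposition into connections of rank one
\[
V\otimes\kappa'(\!(\hbar)\!)=L_{1}\oplus\cdots\oplus L_{N},
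\]
where \(L_{i}\) has connection form
\(\hbar^{-1}\sum_{j}y^{(i)}_{j}\dd x_{j}/x_{j}+O(1)\). A change of basis in a
connection of rank one alters the form by \(O(1)\). So, by
Lemma~\ref{lem:transitive}, the connections \(\operatorname{Hom}(L_{j},L_{i})\) with
\(i\ne j\) are non-trivial and pairwise non-isomorphic. Moreover
\(\operatorname{Gal}(\kappa'/\kappa)\) permutes them transitively.
If \(\mathscr{G}\otimes\kappa'(\!(\hbar)\!)\) contains one of them, it contains all
of them. It then contains \(\mathfrak{sl}_{N}\), and we are done.

Otherwise it is contained in \(\bigoplus_{i}\operatorname{End}L_{i}\). Let
\(\mathscr{Z}\subset\operatorname{End}V\) be the unital associative algebra
generated by \(\mathscr{G}\). Then \(\mathscr{Z}\otimes\kappa(\!(\hbar)\!)\) is a
subalgebra of
\[
\Bigl(\bigoplus_{i}\operatorname{End}L_{i}\Bigr)^{\operatorname{Gal}(\kappa'/\kappa)}
=\kappa_{1}(\!(\hbar)\!).
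\]
By double transitivity it equals \(\kappa(\!(\hbar)\!)\) or
\(\kappa_{1}(\!(\hbar)\!)\). In the first case the projective monodromy on \(U\)
is finite. This contradicts (1), since \(m>d\).

In the second case, note that \(\mathscr{Z}\) is a subbundle on \(U_{k(\beta)}\)
with horizontal multiplication. It is generically reduced, and hence finite
\'etale. The geometric fundamental group does not change under extension of
algebraically closed fields of characteristic zero. So \(\mathscr{Z}\) is split by
a finite \'etale cover \(U'\to U\) defined over \(k\), together with a finite
extension of \(k(\beta)\). Passing to residue fields, we find that \(\kappa_{1}\)
embeds in the function field of \(U'\) over \(\overline{k(b)}\). This contradicts
Lemma~\ref{lem:ramified}.
\end{proof}

\section{Proof of Theorem \ref{thm:gkz}}
\label{sec:proof-gkz}

Put \(z=\exp(2\pi\sqrt{-1}\beta)\). Non-resonance is a Zariski open condition on
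\(z\). Under this condition, the solutions of \(\mathcal{M}_{A,\beta}\) on \(U\)
are given by the twisted homology of a locally trivial family of hypersurface
complements \cite[Theorem~2.10]{GKZ90}. Take the homology of this family with
coefficients in \(\C[z_{1}^{\pm1},\ldots,z_{d}^{\pm1}]\), and apply generic
freeness. We see that, on a dense Zariski open set of values of \(z\), the
projective monodromy representations
\[
\rho_{z}\colon\pi_{1}(U)\to\mathrm{PGL}_{N}(\C)
\]
form an algebraic family.

By Proposition~\ref{prop:generic}(2), \(\rho_{z}\) has Zariski dense image for very
general \(z\). A subgroup of \(\mathrm{PGL}_{N}(\C)\) is Zariski dense if and only
if it is infinite and acts irreducibly on \(\mathfrak{sl}_{N}\). Irreducibility is
an open condition. By Jordan's theorem, there is an integer \(l\) such that all
finite subgroups satisfy the identity \([g^{l},h^{l}]=1\). This is a closed
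condition, and it fails for dense subgroups. Hence there is a proper closed set
\(Z\) outside which the family is defined and \(\rho_{z}\) has dense image.

Fix \(z_{0}\notin Z\). The only simple quotient of \(\fg\) is
\(\fs=\mathfrak{sl}_{N}\), which kills no non-zero solution. By
Theorem~\ref{thm:main}, it remains to prove that \(e(\fs)=m-d\). The Euler
equations give \(e(\fs)\le m-d\).

In Lemma~\ref{lem:algebraic-part} we may take for \(X\) a dense open subset of
\(U\). After shrinking, \(X\to B\) is a topologically locally trivial fibration
with smooth connected fibre \(\Phi\), of dimension \(m-e(\fs)\). The group
\(\rho_{z_{0}}(\pi_{1}\Phi)\) is finite, and it is normal in a Zariski dense
subgroup of \(\mathrm{PGL}_{N}(\C)\). So it is trivial.

\begin{lemma}
\label{lem:rigid}
The group \(\rho_{z}(\pi_{1}\Phi)\) is trivial for all \(z\) near \(z_{0}\).
\end{lemma}
\begin{proof}
Otherwise there is an analytic arc \(z(\tau)\) through \(z_{0}\) on which the
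restriction to \(\pi_{1}\Phi\) is not identically trivial. Write
\[
\rho_{z(\tau)}(\gamma)=\exp\bigl(\tau^{j}c(\gamma)+O(\tau^{j+1})\bigr),
\qquad\gamma\in\pi_{1}\Phi,
\]
with \(j\ge1\) and \(c\ne0\). Then \(c\) is a homomorphism, and it induces a
non-zero \(\pi_{1}(X)\)-equivariant map
\(\mathrm{H}_{1}(\Phi,\C)\to\mathfrak{sl}_{N}\). So the irreducible local system
\(\operatorname{Ad}\rho_{z_{0}}\) is a quotient of \(\mathrm{H}_{1}(\Phi,\C)\).

After shrinking \(B\), the weight graded pieces of \(\mathrm{H}_{1}(\Phi)\) are
polarizable variations of \(\Z\)-Hodge structure, of types
\(\{(-1,0),(0,-1)\}\) and \((-1,-1)\). The local system
\(\operatorname{Ad}\rho_{z_{0}}\) is a direct summand of one of them. Hence it
underlies a polarized complex variation of Hodge structure whose Hodge indices lie
in a set of two consecutive integers \cite[Proposition~1.13]{Del}.

The Lie bracket spans the space of flat maps
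\(\bigwedge^{2}\mathfrak{sl}_{N}\to\mathfrak{sl}_{N}\), so it has pure Hodge type.
After renumbering, the Hodge decomposition is a \(\Z\)-grading of the Lie algebra
\(\mathfrak{sl}_{N}\). The degrees in such a grading are symmetric about zero. So
only one degree occurs, and \(\operatorname{Ad}\rho_{z_{0}}\) is unitary.

The same argument applies to every conjugate of \(\rho_{z_{0}}\) under
\(\operatorname{Aut}(\C)\). The sum of the corresponding isotypic components of the
graded piece is defined over \(\Q\). On it, the monodromy is unitary and preserves
a lattice, so it is finite. This contradicts the density of the image of
\(\rho_{z_{0}}\).
\end{proof}

Choose a countable algebraically closed field of definition \(k\) for \(\Phi\).
Choose a parameter \(\beta'\), with coordinates algebraically independent over
\(k\), such that \(\exp(2\pi\sqrt{-1}\beta')\) is close to \(z_{0}\). By
Lemma~\ref{lem:rigid} and Proposition~\ref{prop:generic}(1), the variety \(\Phi\)
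lies in an orbit of \(T\). Hence \(m-e(\fs)\le d\), and Theorem~\ref{thm:gkz}
follows. \qed

\begin{thebibliography}{99}

\bibitem{Ado}
A.~Adolphson, \emph{Hypergeometric functions and rings generated by monomials},
Duke Math. J. \textbf{73} (1994).

\bibitem{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971).

\bibitem{BBT}
B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman, \emph{o-minimal GAGA and a conjecture
of Griffiths}, Invent. Math. \textbf{232} (2023).

\bibitem{Bel}
V.~K. Beloshapka, \emph{Analytic complexity of functions of two variables},
Russ. J. Math. Phys. \textbf{14} (2007).

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential
approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{Cas}
G.~Casale, \emph{Une preuve galoisienne de l'irr\'eductibilit\'e au sens de
Nishioka--Umemura de la premi\`ere \'equation de Painlev\'e}, Ast\'erisque
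\textbf{323} (2009).

\bibitem{Del}
P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups
in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987.

\bibitem{FKW}
B.~Farb, M.~Kisin, and J.~Wolfson, \emph{Modular functions and resolvent
problems}, Math. Ann. \textbf{386} (2023).

\bibitem{FW}
B.~Farb and J.~Wolfson, \emph{Resolvent degree, Hilbert's 13th problem and
geometry}, Enseign. Math. \textbf{65} (2019).

\bibitem{GKZ89}
I.~M. Gel'fand, M.~M. Kapranov, and A.~V. Zelevinskii, \emph{Hypergeometric
functions and toral manifolds}, Funct. Anal. Appl. \textbf{23} (1989).

\bibitem{GKZ90}
I.~M. Gel'fand, M.~M. Kapranov, and A.~V. Zelevinskii, \emph{Generalized Euler
integrals and \(A\)-hypergeometric functions}, Adv. Math. \textbf{84} (1990).

\bibitem{HLTY}
S.~Hosono, B.~H. Lian, H.~Takagi, and S.-T. Yau, \emph{K3 surfaces from
configurations of six lines in \(\mathbb{P}^{2}\) and mirror symmetry I},
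Commun. Number Theory Phys. \textbf{14} (2020).

\bibitem{Kol}
E.~R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press,
1973.

\bibitem{LL}
A.~Landesman and D.~Litt, \emph{Canonical representations of surface groups},
Ann. of Math. \textbf{199} (2024).

\bibitem{LZ}
T.-J. Lee and D.~Zhang, \emph{Twisted GKZ hypergeometric functions and relative
homology}, arXiv preprint, 2023.

\bibitem{LPT}
F.~Loray, J.~V. Pereira, and F.~Touzet, \emph{Singular foliations with trivial
canonical class}, Invent. Math. \textbf{213} (2018).

\bibitem{MSY}
K.~Matsumoto, T.~Sasaki, and M.~Yoshida, \emph{The monodromy of the period map of a
4-parameter family of K3 surfaces and the hypergeometric function of type
\((3,6)\)}, Internat. J. Math. \textbf{3} (1992).

\bibitem{McG}
T.~McGrail, \emph{The model theory of differential fields with finitely many
commuting derivations}, J. Symbolic Logic \textbf{65} (2000).

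\bibitem{Ost}
A.~Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische
Differentialgleichungen}, Math. Z. \textbf{8} (1920).

\bibitem{Sad}
T.~M. Sadykov, \emph{On the analytic complexity of hypergeometric functions},
Proc. Steklov Inst. Math. \textbf{298} (2017).

\bibitem{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period
mapping}, Invent. Math. \textbf{22} (1973).

\bibitem{SW}
M.~Schulze and U.~Walther, \emph{Hypergeometric \(\mathscr{D}\)-modules and twisted
Gau{\ss}--Manin systems}, J. Algebra \textbf{322} (2009).

\bibitem{SXZ}
M.~Sheng, J.~Xu, and K.~Zuo, \emph{The monodromy groups of Dolgachev's CY moduli
spaces are Zariski dense}, Adv. Math. \textbf{272} (2015).

\bibitem{Ste}
M.~A. Stepanova, \emph{Analytic complexity of differential algebraic functions},
Sb. Math. \textbf{210} (2019).

\bibitem{Vit}
A.~G. Vitushkin, \emph{On Hilbert's thirteenth problem and related questions},
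Russian Math. Surveys \textbf{59} (2004).

\bibitem{Was}
W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations},
Interscience, 1965.

\bibitem{Wil}
A.~J. Wilkie, \emph{Some local definability theory for holomorphic functions},
Model theory with applications to algebra and analysis, Vol.~1, Cambridge Univ.
Press, 2008.

\end{thebibliography}
\end{document}
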